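\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathcal{Q}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\PC}{P^{C}}
\newcommand{\sC}{s^{C}}

\begin{document}

\title[Positivity for symplectic $P$-functions]{Queer crystals and two positivity conjectures \\ for symplectic $P$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Symplectic $P$-functions are the Hall--Littlewood functions of type C at $t=-1$. We introduce local moves on shifted oscillating tableaux and show, by means of a new row insertion, that they match the isomorphisms between components of a tensor power of the standard queer crystal. The result is a combinatorial rule for the product of a Schur $P$-function with a symplectic $P$-function. It proves Okada's conjecture that Schur $P$-functions expand nonnegatively into symplectic $P$-functions. Complementation in a staircase turns the same rule into a proof of Okada's conjecture that universal symplectic $P$-functions expand nonnegatively into universal symplectic Schur functions.
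\end{abstract}

\maketitle

\section{Introduction}

Schur $P$-functions are the Hall--Littlewood functions at $t=-1$ indexed by strict partitions \cite{Mac95}. Their Schur positivity was first established by Sagan \cite{Sag87} and Worley \cite{Wor84} through shifted insertion. Assaf and Kantarc{\i} O\u{g}uz \cite{AO} explained this positivity, and that of products, in two stages. They wrote down operators on shifted tableaux and identified the resulting type A structure by checking local relations. They then enlarged it to a crystal for the queer Lie superalgebra, in the sense of Grantcharov, Jung, Kang, Kashiwara, and Kim \cite{GJKKK14}, and obtained coefficients by counting components of a tensor product.

Hall--Littlewood functions exist for every root system. In type C their values at $t=-1$ are the \emph{symplectic $P$-functions} $\PC_\lambda$. Okada \cite{Oka21} proved Pfaffian formulas and a Pieri rule for them, along with a tableau formula conjectured by King and Hamel. In \cite[\S6]{Oka21} he conjectured that four families of coefficients are nonnegative integers: the structure constants for the product, those for the coproduct, the coefficients of Schur $P$-functions in the basis $\PC_\lambda$, and the coefficients of $\PC_\lambda$ in the basis of symplectic Schur functions. To our knowledge, only the special cases treated in that paper were known. For Schur functions, positivity in the symplectic basis comes from restricting representations to the symplectic group, and it was made bijective by Berele \cite{Ber86} and Sundaram \cite{Sun86}. We know of no subalgebra of the queer Lie superalgebra that plays the same role for $\PC_\lambda$.

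Here we prove the two conjectures on changes of basis, for all strict partitions. Theorem~\ref{thm:main} gives a combinatorial rule for the expansion of any product $P_\mu\PC_\lambda$ into symplectic $P$-functions. Its case $\lambda=\varnothing$ is the first of the two conjectures. Theorem~\ref{thm:dual} shows that the same numbers, taken at complementary shapes in a staircase and combined with the Yamanouchi shifted tableaux of \cite{AO}, give the symplectic Schur expansion of $\PC_\lambda$. This proves the second. We do not settle the conjectures on the product and the coproduct.

The proof uses shifted oscillating tableaux and has two stages, which resemble those of \cite{AO}. As in the theory of dual equivalence \cite{Ass15,Ass18,BHRY14}, we work with standard objects. We record each step of an oscillating tableau by the \emph{new value} of the part that changes. Away from the main diagonal, these letters satisfy the Temperley--Lieb relations with loop value $0$. This suggests Knuth moves in which $a\,(a+1)\,a$ is exchanged with $a\,(a-1)\,a$, and a local verification shows that such moves have the usual type A structure. One of them is invalid at the main diagonal. However, queer crystal isomorphisms use only some of the Knuth moves, and the invalid one is never among them.

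Several ingredients have earlier models. Deducing positivity from relations among operators is the method of Fomin and Greene \cite{FG98}. Our form of the Pieri rule has the shape of the type B generating function of Fomin and Kirillov \cite{FK96}. Our moves and insertion are Temperley--Lieb counterparts of those of Edelman and Greene \cite{EG87} and Kra\'skiewicz \cite{Kra89}. Actions of the Temperley--Lieb algebra with loop value $0$ by moving tokens on a line also occur for the periplectic Lie superalgebra \cite{B+19}.

Section~\ref{sec:queer} collects what we need about Schur $P$-functions and queer crystals. Section~\ref{sec:symplectic} states Okada's conjectures and expresses the Pieri rule through words of oscillating tableaux. Section~\ref{sec:moves} develops the type A structure on these words. Section~\ref{sec:positive} adds the queer structure and proves the two conjectures.

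\section{Schur $P$-functions and queer crystals}
\label{sec:queer}

This section contains known material. We list facts about Schur $P$-functions in \S\ref{sec:P}. In \S\ref{sec:words} we recall the queer crystal on words and compute the generating function of a shifted Knuth class from it.

\subsection{Schur $P$-functions}
\label{sec:P}

Our reference is \cite[III.8]{Mac95}. Let $\Gamma$ be the $\mathbb{Q}$-algebra generated by the odd power sums. It has a basis of \emph{Schur $P$-functions} $P_\lambda$, indexed by strict partitions. If $\lambda$ has length $\ell=\ell(\lambda)\le n$, then
\begin{equation}
P_\lambda(z_1,\ldots,z_n)=\frac{1}{(n-\ell)!}\sum_{\tau\in S_n}\tau\Bigg(\prod_{i=1}^{\ell}z_i^{\lambda_i}\prod_{i=1}^{\ell}\prod_{j=i+1}^{n}\frac{z_i+z_j}{z_i-z_j}\Bigg),
\label{e:P}
\end{equation}
and this polynomial is $0$ if $\ell>n$. Put $Q_\lambda=2^{\ell(\lambda)}P_\lambda$ and
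\[
q(t)=\prod_i\frac{1+x_it}{1-x_it}=1+2\sum_{r\ge1}P_{(r)}t^r .
\]
The Cauchy identity reads
\begin{equation}
q(t_1)\cdots q(t_m)=\sum_\mu P_\mu\,Q_\mu(t_1,\ldots,t_m).
\label{e:cauchy}
\end{equation}

Write $P_\nu=\sum_\kappa g_{\nu,\kappa}s_\kappa$. By \cite{AO}, the coefficient $g_{\nu,\kappa}$ counts the Yamanouchi shifted tableaux of shape $\nu$ and weight $\kappa$, which are the highest weight elements of the type A crystal on shifted tableaux. It vanishes unless $\kappa_1\le\nu_1$, and it is unchanged by conjugating $\kappa$.

We often regard a strict partition as the set of its parts. Fix a staircase $\delta=(M,M-1,\ldots,1)$, and for $\nu\subseteq\delta$ let $\nu^\vee=\{1,\ldots,M\}\setminus\nu$. Then
\begin{equation}
P_\delta=s_\delta
\qquad\text{and}\qquad
P_\delta(X\cup Y)=\sum_{\nu\subseteq\delta}P_\nu(X)\,P_{\nu^\vee}(Y).
\label{e:staircase}
\end{equation}
A crystal proof of the first identity is given in \cite{AO}. The second is equivalent to the statement that $P_\delta$ has coefficient $1$ in $P_\nu P_{\nu^\vee}$ and coefficient $0$ in all other products of two Schur $P$-functions. This is Poincar\'e duality for the orthogonal Grassmannian \cite{Pra91}.

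\subsection{Queer crystals on words}
\label{sec:words}

Let $\Q(k)$ be the standard queer crystal on the letters $1,\ldots,k$, with tensor products as in \cite{GJKKK14,AO}. We identify $\Q(k)^{\otimes k}$ with the set of words of length $k$ in these letters. Its elements of weight $(1,\ldots,1)$ are the permutations.

A \emph{hook word} is a word with $w_1\ge\cdots\ge w_j<w_{j+1}<\cdots<w_r$ for some $j$. A \emph{decomposition word} of strict shape $\mu=(\mu_1,\ldots,\mu_\ell)$ is a concatenation $v_\ell\cdots v_2v_1$ of hook words such that $v_i$ has length $\mu_i$ and, for $i<\ell$, no subsequence of $v_{i+1}v_i$ is a longer hook word. For example, $34\,512$ is a decomposition word of shape $(3,2)$.

\emph{Shifted Knuth equivalence} on permutations is generated by the following relations, applied to any four consecutive letters in the indicated relative order:
\begin{equation}
\begin{gathered}
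1243\equiv1423,\qquad 1342\equiv1324,\qquad 2341\equiv2314,\qquad 2413\equiv2143,\\
3412\equiv3142,\qquad 1432\equiv4132,\qquad 2431\equiv4231,\qquad 3421\equiv3241.
\end{gathered}
\label{e:knuth}
\end{equation}
These relations and decomposition words are due to Serrano \cite{Ser10}. The relations are instances of queer crystal isomorphisms, and they suffice to turn any permutation into a decomposition word. This accounts for the last part of the next theorem.

\begin{theorem}[\cite{GJKKK14,Ser10}]
\label{thm:queer}
The queer crystal $\Q(k)^{\otimes k}$ has the following properties.
\begin{enumerate}
\item Each connected component has a highest weight $\mu$, a strict partition of $k$, and has character $P_\mu(x_1,\ldots,x_k)$. There is exactly one isomorphism between two components of the same highest weight.
\item For $|\mu|\le k$, the decomposition words of shape $\mu$ form a component of $\Q(k)^{\otimes|\mu|}$ with highest weight $\mu$ and character $P_\mu(x_1,\ldots,x_k)$.
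\item Two permutations are shifted Knuth equivalent if and only if they correspond under an isomorphism of their components.
\end{enumerate}
\end{theorem}

Thus a shifted Knuth class has a \emph{shape} $\mu$, and it meets every component of highest weight $\mu$ exactly once. In particular, it contains exactly one decomposition word.

For a word $w$, set
\[
\Theta_w(t_1,\ldots,t_m)=\sum 2^{\#\{j\,\mid\,v_j\ne\varnothing\}}\;t_1^{|v_1|}\cdots t_m^{|v_m|},
\]
where the sum is over all factorizations $w=v_1\cdots v_m$ into possibly empty hook words. Among words of a given length with no two equal adjacent letters, $\Theta_w$ depends only on the descent set.

The following is the multilinear part of the noncommutative Cauchy identity of \cite{Ser10}. We derive it from the tensor product of queer crystals.

\begin{corollary}
\label{cor:class}
If $\K$ is a shifted Knuth class of permutations of shape $\mu$, then $\sum_{w\in\K}\Theta_w=Q_\mu(t_1,\ldots,t_m)$.
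\end{corollary}

\begin{proof}
Let $r_1+\cdots+r_m=k=|\mu|$. By Theorem~\ref{thm:queer}(2), the concatenations of hook words of lengths $r_1,\ldots,r_m$ form a tensor product of queer crystals. So they form a union of components of $\Q(k)^{\otimes k}$ with character $P_{(r_1)}\cdots P_{(r_m)}$. The number of elements of $\K$ in this set is therefore the coefficient of $P_\mu$ in that product. Multiplying by $2$ for each nonzero $r_j$ gives the coefficient of $P_\mu\,t_1^{r_1}\cdots t_m^{r_m}$ in \eqref{e:cauchy}.
\end{proof}

\section{Symplectic $P$-functions}
\label{sec:symplectic}

We define symplectic $P$-functions and state the two conjectures in \S\ref{sec:conj}. In \S\ref{sec:osc} we factor multiplication by $q(t)$ into operators that each change one part of a strict partition.

\subsection{Okada's conjectures}
\label{sec:conj}

Given $x_1,\ldots,x_n$, put $z_i=x_i+x_i^{-1}$. For a symmetric function $f$, write $f(x^{\pm})=f(x_1,x_1^{-1},\ldots,x_n,x_n^{-1})$. Define polynomials $U_d$ and $G_d$ by
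\[
U_d(x+x^{-1})=\frac{x^{d+1}-x^{-d-1}}{x-x^{-1}},\qquad G_d(z)=z\,U_{d-1}(z).
\]
For $d\ge1$, both are monic of degree $d$ and involve only powers of $z$ with the parity of $d$. Also $G_0=0$ and $zG_d=G_{d+1}+G_{d-1}$.

\begin{definition}[\cite{Oka21}]
The \emph{universal symplectic $P$-function} $\PC_\lambda$ is the element of $\Gamma$ such that
\begin{equation}
\PC_\lambda(x^\pm)=\frac{1}{(n-\ell)!}\sum_{\tau\in S_n}\tau\Bigg(\prod_{i=1}^{\ell}G_{\lambda_i}(z_i)\prod_{i=1}^{\ell}\prod_{j=i+1}^{n}\frac{z_i+z_j}{z_i-z_j}\Bigg)
\label{e:PC}
\end{equation}
for all $n\ge\ell=\ell(\lambda)$, and $\PC_\lambda(x^\pm)=0$ for $n<\ell$.
\end{definition}

The right side of \eqref{e:PC} is the type C Hall--Littlewood polynomial at $t=-1$, after summing over the sign changes in the Weyl group. Write $G_d=\sum_eA_{d,e}z^e$, and let $A_{\lambda,\mu}$ be the submatrix of $A$ with rows $\lambda$ and columns $\mu$. Comparison with \eqref{e:P} gives
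\begin{equation}
\PC_\lambda(x^\pm)=\sum_{\ell(\mu)=\ell(\lambda)}\det(A_{\lambda,\mu})\,P_\mu(z_1,\ldots,z_n).
\label{e:minors}
\end{equation}
For odd $r$, the power sums $p_r(z_1,\ldots,z_n)$ and $p_r(x^\pm)$ are related by a unitriangular matrix independent of $n$. Hence an element of $\Gamma$ is determined by its specializations $f(x^\pm)$ for large $n$, and the functions $\PC_\lambda$ exist and form a basis of $\Gamma$.

The \emph{universal symplectic Schur function} \cite{KT87} is
\begin{equation}
\sC_\kappa=\sum_\alpha(-1)^{|\alpha|/2}s_{\kappa/\alpha},
\label{e:sC}
\end{equation}
summed over the partitions $\alpha$ with Frobenius form $(a_1-1,\ldots,a_r-1\mid a_1,\ldots,a_r)$. For $\ell(\kappa)\le n$, its specialization is the irreducible character of $Sp_{2n}$ with highest weight $\kappa$, namely
\begin{equation}
\sC_\kappa(x^\pm)=\frac{\det\big(U_{\kappa_i+n-i}(z_j)\big)_{1\le i,j\le n}}{\prod_{i<j}(z_i-z_j)}.
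\label{e:weyl}
\end{equation}

\begin{conjecture}[{\cite[\S6]{Oka21}}]
\label{conj:b}
The coefficients $b_{\mu,\nu}$ in $P_\mu=\sum_\nu b_{\mu,\nu}\PC_\nu$ are nonnegative integers.
\end{conjecture}

\begin{conjecture}[{\cite[\S6]{Oka21}}]
\label{conj:g}
The coefficients $\tilde g_{\lambda,\kappa}$ in $\PC_\lambda=\sum_\kappa\tilde g_{\lambda,\kappa}\sC_\kappa$ are nonnegative integers.
\end{conjecture}

\subsection{Shifted oscillating tableaux}
\label{sec:osc}

\begin{definition}
A \emph{shifted oscillating tableau} $T$ of length $k$ from $\lambda$ to $\nu$ is a sequence of strict partitions $\lambda=\lambda^0,\lambda^1,\ldots,\lambda^k=\nu$ in which each step adds a cell to the shifted diagram or removes a cell that is not on the main diagonal. The \emph{letter} of a step is the new value of the part that changes. The \emph{word} $w(T)$ lists these letters in order.
\end{definition}

For example, $\varnothing,(1),(2),(3),(3,1),(2,1)$ has word $12312$. So does the tableau whose last step goes to $(3,2)$ instead.

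Picture a strict partition as a set of tokens on the positive integers, with an unlimited supply of tokens at $0$. A step with letter $a$ moves a token from $a-1$ or $a+1$ to the vacant site $a$. For $a\ge1$, let $u_a$ be the linear operator on $\Gamma$ that sends $\PC_\lambda$ to the sum of $\PC_\nu$ over all steps from $\lambda$ to $\nu$ with letter $a$. For a word $w=w_1\cdots w_k$ in positive letters, put $u_w=u_{w_k}\cdots u_{w_1}$.

\begin{lemma}
\label{lem:relations}
We have $u_a^2=0$ for all $a$, and $u_au_b=u_bu_a$ for $|a-b|\ge2$. For $a\ge2$, we have
\[
u_au_{a+1}u_a=u_a=u_au_{a-1}u_a .
\]
\end{lemma}

\begin{proof}
The first relation holds because $u_a$ leaves the site $a$ occupied. If $|a-b|\ge2$, then both products sum over the ways to fill the vacant sites $a$ and $b$ with two different neighboring tokens.

Let $a\ge2$ and $b=a\pm1$. In $u_au_bu_a$ the middle step must vacate $a$, so it moves the token from $a$ to $b$. Suppose $a$ is vacant and has an occupied neighbor, since otherwise both sides vanish. If only one neighbor is occupied, then its token visits $a$, $b$, $a$, with the same result as $u_a$. If both are occupied, then the first step must take the token from $b$. The second step restores the initial position, and the third applies $u_a$.
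\end{proof}

The restriction $a\ge2$ is needed, since $u_1u_2u_1(1)=\PC_{(1)}+\PC_{(2,1)}$.

The next result is a form of Okada's Pieri rule. We prove it directly in the form we need.

\begin{proposition}
\label{prop:pieri}
Multiplication by $q(t)$ on $\Gamma$ is the operator
\[
C(t)=\cdots(1+tu_3)(1+tu_2)(1+tu_1)^2(1+tu_2)(1+tu_3)\cdots .
\]
\end{proposition}

\begin{proof}
Let $H=z\mathbb{Q}[z]$, with basis $G_1,G_2,\ldots$. Identify $\Gamma$ with the exterior algebra $\bigwedge H$ as a vector space, by sending $\PC_\lambda$ to $G_{\lambda_1}\wedge\cdots\wedge G_{\lambda_\ell}$. The right side of \eqref{e:PC} is multilinear and alternating in the polynomials $G_{\lambda_i}$. So the specialization of any $f_1\wedge\cdots\wedge f_\ell$ is given by \eqref{e:PC} with $f_i$ in place of $G_{\lambda_i}$.

The specialization of $q(t)$ is $F(z_1)\cdots F(z_n)$, where $F(z)=(1+tz+t^2)/(1-tz+t^2)$. Partial fractions in the variable $t+t^{-1}$ give
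\[
\prod_{j>\ell}F(z_j)=1+\sum_{j>\ell}\big(F(z_j)-1\big)\prod_{i>\ell,\ i\ne j}\frac{z_j+z_i}{z_j-z_i}.
\]
Multiply inside the symmetrization in \eqref{e:PC}, where the $n-\ell$ terms of this sum contribute equally. We obtain
\begin{equation}
q(t)\,(f_1\wedge\cdots\wedge f_\ell)=Ff_1\wedge\cdots\wedge Ff_\ell\;+\;Ff_1\wedge\cdots\wedge Ff_\ell\wedge(F-1),
\label{e:wedge}
\end{equation}
in which $F-1=2\sum_{d\ge1}t^dG_d$.

To compute $C(t)$, let $\phi_a\colon H\to H$ send $G_d$ to $G_a$ if $d=a\pm1\ge1$, and to $0$ otherwise. Let $D_a$ be the derivation of $\bigwedge H$ that extends $\phi_a$. Since $\phi_a$ has rank one, $1+tD_a$ is the algebra endomorphism induced by $1+t\phi_a$. We have $u_a=D_a$ for $a\ge2$, and $u_1=D_1+\beta$, where $\beta f=f\wedge G_1$. From $u_1^2=D_1^2=\beta D_1=0$ we get
\[
(1+tu_1)^2=(1+2t\beta)(1+tD_1)^2 .
\]
Put $K_\uparrow=\cdots(1+t\phi_2)(1+t\phi_1)$ and $K_\downarrow=(1+t\phi_1)(1+t\phi_2)\cdots$. As $\phi_1G_1=0$, the operator $C(t)$ is given by the right side of \eqref{e:wedge}, with $K_\uparrow K_\downarrow$ in place of $F$ and $2tK_\uparrow G_1$ in place of $F-1$.

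Let $S_\pm G_d=G_{d\pm1}$. Following one basis vector through each product gives
\[
K_\uparrow=(1-tS_+)^{-1}(1+tS_-),\qquad K_\downarrow=(1-tS_-)^{-1}(1+tS_+).
\]
Hence $2tK_\uparrow G_1=F-1$. Finally, $S_-S_+=1$ and $S_-+S_+=z$, so
\[
K_\uparrow K_\downarrow=\big((1-tS_-)(1-tS_+)\big)^{-1}(1+tS_-)(1+tS_+)=F. \qedhere
\]
\end{proof}

A nonempty hook word with no equal adjacent letters splits in exactly two ways into a strictly decreasing word followed by a strictly increasing word. Since $u_a^2=0$, Proposition~\ref{prop:pieri} and \eqref{e:cauchy} give
\begin{equation}
\sum_\mu Q_\mu(t_1,\ldots,t_m)\,P_\mu\PC_\lambda=\sum_w\Theta_w(t_1,\ldots,t_m)\,u_w\PC_\lambda ,
\label{e:master}
\end{equation}
where $w$ runs over all words in positive letters. Only finitely many words of each length contribute.

\section{Knuth moves for oscillating tableaux}
\label{sec:moves}

To group the words in \eqref{e:master}, we first place them in a larger set that has a type A structure. We define this set and its moves in \S\ref{sec:admissible}. In \S\ref{sec:insertion} we use an insertion algorithm to attach a permutation to each word. In \S\ref{sec:local} we check that this map carries our moves to the ordinary Knuth moves.

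\subsection{Admissible words}
\label{sec:admissible}

We now allow all integers as letters. For $a\in\mathbb{Z}$, let $E_a$ be the Temperley--Lieb diagram with endpoints at the half-integers that has a cap and a cup joining $a-\frac12$ to $a+\frac12$, and whose other strands are vertical. Diagrams multiply by stacking, and a diagram containing a closed loop is $0$. Then
\begin{equation}
E_a^2=0,\qquad E_aE_{a\pm1}E_a=E_a,\qquad E_aE_b=E_bE_a\quad\text{for }|a-b|\ge2.
\label{e:TL}
\end{equation}

\begin{definition}
A word $w=w_1\cdots w_k$ is \emph{admissible} if $E_w=E_{w_1}\cdots E_{w_k}$ is nonzero, that is, if the stacked diagram has no closed loop.
\end{definition}

An admissible word has no factor $aa$, and it has a factor $aba$ only when $b=a\pm1$. The operators $u_a$ do not satisfy all of \eqref{e:TL}, so the following statement needs proof.

\begin{lemma}
\label{lem:admissible}
The word of a shifted oscillating tableau is admissible.
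\end{lemma}

\begin{proof}
Call the vertical strip between $a-\frac12$ and $a+\frac12$ \emph{channel $a$}. The caps and cups of the occurrences of $a$ cut this channel into \emph{chambers}. The space between the cap and the cup of one occurrence is a \emph{bridge}, which joins a chamber of channel $a-1$ to a chamber of channel $a+1$. Each region of the stacked diagram is homotopy equivalent to the graph whose vertices are its chambers and whose edges are its bridges.

Suppose there is a closed loop. The inside of an innermost loop is a region homeomorphic to a disc, so it has more chambers than bridges. Each of its chambers lies between two consecutive occurrences of some letter $a$. The first occurrence puts a token on $a$, and the second requires $a$ to be vacant. So that token is removed in between by an occurrence of $a\pm1$. The bridge of this occurrence touches the chamber, and hence lies in the region. Each step moves just one token, so different chambers give different bridges. This is a contradiction.
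\end{proof}

\begin{definition}
\label{def:moves}
Let $w$ be an admissible word of length $k$, and let $1<i<k$. If $w_{i-1}w_iw_{i+1}$ is increasing or decreasing, set $d_i(w)=w$. Otherwise obtain $d_i(w)$ by changing these three letters according to whichever of the following applies, where $a<b<c$:
\[
\text{(K1)}\ \ acb\leftrightarrow cab,\qquad
\text{(K2)}\ \ bac\leftrightarrow bca,\qquad
\text{(K3)}\ \ a\,(a+1)\,a\leftrightarrow a\,(a-1)\,a .
\]
\end{definition}

By \eqref{e:TL}, these moves preserve $E_w$. So each $d_i$ is an involution on admissible words. On permutations, the $d_i$ are the ordinary Knuth moves.

\subsection{Row insertion}
\label{sec:insertion}

A \emph{row} is a finite set of integers.

\begin{definition}
The \emph{insertion} of a letter $a$ into a row $R$ is defined as follows.
\begin{itemize}
\item[(I0)] If $a$ exceeds every element of $R$, then add $a$ to $R$ and output nothing.
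\item[(I1)] If $a\notin R$ and $b$ is the least element of $R$ greater than $a$, then replace $b$ by $a$ and output $b$.
\item[(I2)] If $a,a+1\in R$ and $b$ is least with $\{b,b+1,\ldots,a\}\subseteq R$, then replace $a+1$ by $b-1$ and output $b$.
\end{itemize}
The insertion \emph{fails} if $a\in R$ and $a+1\notin R$. A word is inserted letter by letter from the left, and the outputs form its \emph{output word}.
\end{definition}

\begin{lemma}
\label{lem:defined}
The insertion of an admissible word into the empty row never fails, and its output word is admissible.
\end{lemma}

\begin{proof}
Let $E_R$ be the product of the $E_r$ for $r\in R$, in increasing order, and let $R'$ be the row after inserting $a$. Note that $E_a$ commutes with the factors $E_r$ for $r\ge a+2$. If the insertion fails, it follows that $E_RE_a=0$. In case (I0) we have $E_RE_a=E_{R'}$. In cases (I1) and (I2) we have $E_RE_a=E_bE_{R'}$. Indeed, $E_b$ commutes with the factors for $r<b$ in both cases, and in case (I2) we use
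\[
E_b\cdots E_aE_{a+1}E_a=E_b\cdots E_a=E_bE_{b-1}E_b\cdots E_a .
\]
By induction, if a prefix $v$ of our word produces the row $R$ and the output word $v'$, then $E_{v'}E_R=E_v\ne0$. Both claims follow.
\end{proof}

We may therefore insert an admissible word into a sequence of initially empty rows, passing the outputs of each row to the next one.

\begin{definition}
Let $w$ be an admissible word of length $k$. The \emph{level} of position $i$ is the index of the row in which the chain of insertions started by $w_i$ ends with (I0). The permutation $\sigma(w)$ is obtained by writing $1,2,\ldots,k$ in the positions of $w$ in order of decreasing level, and from left to right within each level.
\end{definition}

For example, let $w=12312$. The first row takes the values $\{1\}$, $\{1,2\}$, $\{1,2,3\}$, $\{0,1,3\}$, $\{0,1,2\}$, and its output word is $13$. The levels are $1,1,1,2,2$, so $\sigma(w)=34512$.

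\subsection{Verification of the local relations}
\label{sec:local}

In the next two lemmas we consider only insertions of types (I1) and (I2), which have a common description. Call $j$ a \emph{rise} of $R$ if $j\notin R$ and $j+1\in R$. Call $j$ a \emph{fall} if $j\in R$ and $j+1\notin R$. Rises and falls alternate. The \emph{rise of $a$} is the unique rise $m$ that is not separated from $a$ by a fall. Inserting $a$ outputs $m+1$ and produces the row
\begin{equation}
R'=\big(R\cup\{\min(a,m)\}\big)\setminus\{\max(a,m)+1\}.
\label{e:insert}
\end{equation}
Two observations follow.
\begin{itemize}
\item[(O1)] In $R'$, the integer $a$ is a fall, and no rise lies weakly between $a$ and $m$. So if the next letter inserted is greater than $a$, its rise is greater than $m$. If it is less than $a$, its rise is less than $m$.
\item[(O2)] The insertion inspects and changes only the integers from $\min(a,m)$ to $\max(a,m)+1$. So if two letters can be inserted into $R$ and a fall lies between them, then their insertions commute, and neither changes the rise of the other.
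\end{itemize}

\begin{lemma}
\label{lem:reverse}
Suppose a word is inserted into a row using only \textup{(I1)} and \textup{(I2)}. Then the output word has the same ascents and descents as the inserted word. The output word and the final row determine the inserted word.
\end{lemma}

\begin{proof}
The first claim is (O1). For the second, consider one insertion with output $m+1$ and new row $R'$. If $m+1\notin R'$, then it had type (I1), and $a$ is the largest element of $R'$ below $m+1$. If $m+1\in R'$, then it had type (I2), and $a$ is the first fall of $R'$ above $m$. Then \eqref{e:insert} recovers $R$.
\end{proof}

\begin{lemma}
\label{lem:local}
Suppose two words of length three are related by one of \textup{(K1)--(K3)}, and both can be inserted into $R$ using only \textup{(I1)} and \textup{(I2)}. Then they produce the same row, and their output words are related by one of \textup{(K1)--(K3)}.
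\end{lemma}

\begin{proof}
Each output is one more than the corresponding rise, so it suffices to compare the two sequences of rises. We write $R+I-J$ for $(R\cup I)\setminus J$.

\emph{Case K2}: the words are $bac$ and $bca$. Let $m$ be the rise of $b$. After $b$ is inserted, it is a fall between $a$ and $c$. By (O2) the final rows agree, and the rises are $m,l,r$ and $m,r,l$ for some $l$ and $r$. By (O1) we have $l<m<r$, so these are related by (K2).

\emph{Case K3}: the words are $a\,(a+1)\,a$ and $a\,(a-1)\,a$. Let the first letter have rise $m$ and produce the row $R'$. Let $l$ and $r$ be the rises of $a-1$ and $a+1$ in $R'$, so that $l<m<r$ by (O1). Then $R'$ contains $l+1,\ldots,a$ and $r+1$, and it omits $l$ and $a+1,\ldots,r$. Inserting $a+1$ gives $R'+\{a+1\}-\{r+1\}$, in which $a$ has rise $l$. Inserting $a-1$ instead gives $R'+\{l\}-\{a\}$, in which $a$ has rise $r$. Both words end at $R'+\{l\}-\{r+1\}$. The rises $m,r,l$ and $m,l,r$ are related by (K2).

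It remains to treat $acb$ and $cab$. Either a fall of $R$ lies between $a$ and $c$, or these two letters have the same rise $m$.

\emph{Case K1(a)}: a fall lies between $a$ and $c$. Let their rises be $l<r$. By (O2), the words $ac$ and $ca$ produce the same row. Let $b$ have rise $m$ in that row. Applying (O1) to $cab$ gives $m>l$, and applying it to $acb$ gives $m<r$. The rises $l,r,m$ and $r,l,m$ are related by (K1).

\emph{Case K1(b)}: $a<m<c$. After $a$ is inserted, $c$ has rise $m+1$. After $c$ is inserted, $a$ has rise $m-1$. Both $ac$ and $ca$ produce $R+\{a\}-\{c+1\}$, in which $b$ has rise $m$. The rises $m,m+1,m$ and $m,m-1,m$ are related by (K3).

\emph{Case K1(c)}: $c\le m$. Then $R$ omits $a,\ldots,m$. Let $r+1$ be the next element of $R$ after $m+1$. The word $acb$ has rises $m,r,c-1$ and produces in turn
\[
R+\{a\}-\{m+1\},\qquad R+\{a,c\}-\{m+1,r+1\},\qquad R+\{a,b\}-\{m+1,r+1\}.
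\]
The word $cab$ has rises $m,c-1,r$. It produces $R+\{c\}-\{m+1\}$, then $R+\{a\}-\{m+1\}$, and then the same final row. Since $c-1<m<r$, the rises are related by (K2).

\emph{Case K1(d)}: $m\le a$. Then $R$ contains $m+1,\ldots,c+1$. Let $l$ be the largest integer below $m$ that is not in $R$. The word $acb$ has rises $m,a+1,l$ and produces in turn
\[
R+\{m\}-\{a+1\},\qquad R+\{m\}-\{c+1\},\qquad R+\{l,m\}-\{b+1,c+1\}.
\]
The word $cab$ has rises $m,l,a+1$. It produces $R+\{m\}-\{c+1\}$, then $R+\{l,m\}-\{a+1,c+1\}$, and then the same final row. Since $l<m<a+1$, the rises are related by (K2).
\end{proof}

\begin{theorem}
\label{thm:typeA}
For every admissible word $w$, the permutation $\sigma(w)$ has the same descent set as $w$, and $\sigma(d_i(w))=d_i(\sigma(w))$ for all $i$. Moreover, $\sigma$ maps each equivalence class generated by the $d_i$ bijectively onto a Knuth class of permutations.
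\end{theorem}

\begin{proof}
We eliminate (I0) by padding the rows with large letters. Consider the admissible words of length $k$ whose letters are at most some bound $B$. No row entry or output arising from such a word exceeds $B$. Choose integers $M_1>\cdots>M_k>B$ with all successive differences greater than $3k$.

For $0\le j\le k$, define a word $w^{[j]}$ of length $k$ as follows. Suppose position $i$ has level $h$ and is preceded by $c$ positions of level $h$. If $h\le j$, then the $i$th letter of $w^{[j]}$ is $M_h+j-h+c$. If $h>j$, then it is the letter that enters row $j+1$ in the chain started by $w_i$. Thus $w^{[0]}=w$, and the letters of $w^{[k]}$ are distinct and in the same relative order as those of $\sigma(w)$.

For $0\le j<k$, consider the following union of integer intervals, which does not depend on $w$:
\[
R_j=[M_{j+1},\,M_{j+1}+k]\;\cup\;\bigcup_{h\le j}\,[M_h+j-h+1,\;M_h+j-h+1+k].
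\]
We claim that inserting $w^{[j]}$ into $R_j$ uses only (I1) and (I2) and has output word $w^{[j+1]}$. The letters of a level $h\le j$ arrive as $s,s+1,\ldots$ with $s=M_h+j-h$. Each of them replaces and outputs its successor, and it affects nothing else. The remaining letters are at most $B$. They behave as they do in the initially empty row $j+1$, with one exception: a letter that would be added by (I0) now outputs the least remaining element of $[M_{j+1},M_{j+1}+k]$. This proves the claim.

Lemma~\ref{lem:reverse}, applied $k$ times, shows that $\sigma$ preserves descent sets. In particular, $d_i$ fixes $w$ if and only if it fixes $\sigma(w)$. Suppose $v=d_i(w)\ne w$, and take $B$ to bound both words. By Lemma~\ref{lem:local} and induction on $j$, the words $v^{[j]}$ and $w^{[j]}$ differ by a move in positions $i-1,i,i+1$, and for $j<k$ they turn $R_j$ into the same row. Taking $j=k$ gives $\sigma(v)=d_i(\sigma(w))$.

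Now take any finite set of admissible words that is connected by moves, and let $B$ bound all of them. For each $j$, the final row obtained from $R_j$ is constant on this set. By Lemma~\ref{lem:reverse}, the map $w\mapsto w^{[k]}$ is injective on it. Moves only permute the distinct letters of $w^{[k]}$, so $\sigma$ is injective on it too. Hence $\sigma$ is injective on each class. The image of a class is connected and closed under all $d_i$, so it is a Knuth class.
\end{proof}

\section{Positive expansions}
\label{sec:positive}

The classes of Theorem~\ref{thm:typeA} are too large to use in \eqref{e:master}, because of the move $121\leftrightarrow101$. In \S\ref{sec:product} we refine them by means of the queer crystal and prove Conjecture~\ref{conj:b}. In \S\ref{sec:dual} we deduce Conjecture~\ref{conj:g}.

\subsection{Expansion into symplectic $P$-functions}
\label{sec:product}

\begin{definition}
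The move $d_i$ is \emph{guarded} at an admissible word $w$ if $w_{i-2}<w_{i-1}$ or $w_{i+2}<w_{i+1}$, where an inequality involving a nonexistent letter is false. The \emph{shifted classes} of admissible words are the classes of the equivalence relation generated by $w\sim d_i(w)$ for $d_i$ guarded at $w$.
\end{definition}

\begin{lemma}
\label{lem:shifted}
The map $\sigma$ sends each shifted class bijectively onto a shifted Knuth class of permutations.
\end{lemma}

\begin{proof}
Among permutations of length four, the nontrivial guarded moves are $d_3$ at
\[
1243,\ 1423,\ 1342,\ 1324,\ 2341,\ 2314,\ 2413,\ 3412,
\]
and $d_2$ at
\[
2143,\ 3142,\ 1432,\ 4132,\ 2431,\ 4231,\ 3421,\ 3241.
\]
These give exactly the relations \eqref{e:knuth}. So the shifted classes of permutations are the shifted Knuth classes. Whether a move is guarded depends only on the descent set, and the lemma follows from Theorem~\ref{thm:typeA}.
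\end{proof}

The guard keeps the moves away from the main diagonal.

\begin{lemma}
\label{lem:guard}
If a shifted class contains a word in positive letters, then all of its words have positive letters, and they all define the same operator $u_w$.
\end{lemma}

\begin{proof}
Consider two words related by a move that is guarded at one of them, and suppose either word has positive letters. Moves (K1) and (K2) interchange adjacent letters that differ by at least $2$, so Lemma~\ref{lem:relations} applies. For a move $a\,(a+1)\,a\leftrightarrow a\,(a-1)\,a$, the guard is a letter less than $a$ that belongs to both words. Hence $a\ge2$. So both words have positive letters, and Lemma~\ref{lem:relations} applies again.
\end{proof}

\begin{theorem}
\label{thm:main}
Let $\lambda,\mu,\nu$ be strict partitions. The coefficient of $\PC_\nu$ in $P_\mu\PC_\lambda$ is the number of shifted oscillating tableaux $T$ of length $|\mu|$ from $\lambda$ to $\nu$ such that $\sigma(w(T))$ is a decomposition word of shape $\mu$.
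\end{theorem}

\begin{proof}
By Lemma~\ref{lem:admissible}, only admissible words contribute to \eqref{e:master}. By Lemma~\ref{lem:guard}, the admissible words in positive letters form a union of shifted classes, and $u_w$ is constant on each class.

Let $\K$ be one of these classes. By Lemma~\ref{lem:shifted}, $\sigma(\K)$ is a shifted Knuth class, say of shape $\mu$, and exactly one $w\in\K$ has the property that $\sigma(w)$ is a decomposition word. Since $\sigma$ preserves descent sets, Corollary~\ref{cor:class} gives $\sum_{w\in\K}\Theta_w=Q_\mu$. The right side of \eqref{e:master} is therefore
\[
\sum_\mu Q_\mu(t_1,\ldots,t_m)\sum_w u_w\PC_\lambda,
\]
where $w$ runs over the admissible words in positive letters for which $\sigma(w)$ is a decomposition word of shape $\mu$. For large $m$, the polynomials $Q_\mu(t_1,\ldots,t_m)$ of a given degree are linearly independent. Hence $P_\mu\PC_\lambda=\sum_wu_w\PC_\lambda$. Finally, the coefficient of $\PC_\nu$ in $u_w\PC_\lambda$ counts the tableaux from $\lambda$ to $\nu$ with word $w$.
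\end{proof}

Taking $\lambda=\varnothing$ gives the first conjecture.

\begin{corollary}
\label{cor:b}
Conjecture~\ref{conj:b} holds. The coefficient $b_{\mu,\nu}$ counts the shifted oscillating tableaux $T$ from $\varnothing$ to $\nu$ such that $\sigma(w(T))$ is a decomposition word of shape $\mu$.
\end{corollary}

For example, the tableaux of length five starting at $\varnothing$ have eleven different words, which form the five shifted classes in Figure~\ref{fig:five}. From these we read off
\[
P_{(5)}=\PC_{(5)},\qquad
P_{(4,1)}=\PC_{(4,1)}+\PC_{(3)},\qquad
P_{(3,2)}=\PC_{(3,2)}+2\PC_{(2,1)}+\PC_{(1)}.
\]

\begin{figure}[ht]
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|c|c|l}
\text{shifted class} & \sigma(w) & \text{shape} & u_w(1)\\ \hline
12345 & 12345 & (5) & \PC_{(5)}\\
12134,\ 12314,\ 12341 & 2\,3145 & (4,1) & \PC_{(4,1)}\\
12123,\ 12323,\ 12343 & 2\,3145 & (4,1) & \PC_{(3)}\\
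12312,\ 12132 & 34\,512 & (3,2) & \PC_{(3,2)}+\PC_{(2,1)}\\
12321,\ 12121 & 34\,521 & (3,2) & \PC_{(2,1)}+\PC_{(1)}
\end{array}
\]
\caption{\label{fig:five}The shifted classes of length five that act nontrivially on $1$. In each line, $w$ is the first word listed.}
\end{figure}

\subsection{Expansion into symplectic Schur functions}
\label{sec:dual}

Let $\mathcal{S}$ be the linear map on symmetric functions with $\mathcal{S}(s_\kappa)=\sC_\kappa$. By \eqref{e:sC}, it is a sum of skewing operators. Hence $\mathcal{S}$ preserves $\Gamma$, and $(\mathcal{S}f)(X\cup Y)$ is obtained from $f(X\cup Y)$ by applying $\mathcal{S}$ in the variables $X$ alone. Both identities in \eqref{e:staircase} have symplectic versions.

\begin{lemma}
\label{lem:staircase}
For $\delta=(M,M-1,\ldots,1)$, we have
\[
\PC_\delta=\mathcal{S}(P_\delta)
\qquad\text{and}\qquad
\PC_\delta(X\cup Y)=\sum_{\lambda\subseteq\delta}\PC_\lambda(X)\,\PC_{\lambda^\vee}(Y).
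\]
\end{lemma}

\begin{proof}
The matrix $(A_{d,e})_{1\le d,e\le M}$ is unitriangular. So \eqref{e:minors} and \eqref{e:staircase} give $\PC_\delta(x^\pm)=P_\delta(z)=s_\delta(z)$. For $\kappa=\delta$ and $n\ge M$, the indices $\kappa_i+n-i$ in \eqref{e:weyl} are
\[
0,1,\ldots,n-M-1\qquad\text{and}\qquad n-M+1,\ n-M+3,\ \ldots,\ n+M-1.
\]
Along with any $d\ge2$, this list contains $d-2$. Row operations therefore replace each $U_d(z_j)$ by $z_j^d$, so $\sC_\delta(x^\pm)=s_\delta(z)$ as well. Since $\sC_\delta=\mathcal{S}(P_\delta)$ lies in $\Gamma$, the first identity follows.

For the second, specialize $X$ and $Y$ to two alphabets of the form $x^\pm$, with associated variables $z'$ and $z''$. By \eqref{e:minors}, the right side becomes
\[
\sum_{\mu,\nu}P_\mu(z')P_\nu(z'')\sum_{\lambda}\det(A_{\lambda,\mu})\det(A_{\lambda^\vee,\nu}),
\]
where $\lambda,\mu,\nu\subseteq\delta$ and $\ell(\lambda)=\ell(\mu)=M-\ell(\nu)$. We have $A_{d,e}=0$ unless $d\equiv e\pmod2$, so $|\lambda|+|\mu|$ is even in every nonzero term. We may thus insert the sign $(-1)^{|\lambda|+|\mu|}$, which makes the inner sum a Laplace expansion. It equals $1$ if $\nu=\mu^\vee$. Otherwise it expands a determinant with a repeated column and equals $0$. By \eqref{e:staircase}, the total is $P_\delta(z',z'')$, which is the specialization of the left side.
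\end{proof}

\begin{theorem}
\label{thm:dual}
Conjecture~\ref{conj:g} holds. More precisely, for any staircase $\delta$ containing $\lambda$, we have
\begin{equation}
\PC_\lambda=\sum_{\nu\subseteq\delta}b_{\nu^\vee,\lambda^\vee}\,\mathcal{S}(P_\nu).
\label{e:dual}
\end{equation}
Thus $\tilde g_{\lambda,\kappa}=\sum_{\nu\subseteq\delta}b_{\nu^\vee,\lambda^\vee}\,g_{\nu,\kappa}$ counts the pairs consisting of a Yamanouchi shifted tableau of weight $\kappa$ and some shape $\nu\subseteq\delta$, and a shifted oscillating tableau $T$ from $\varnothing$ to $\lambda^\vee$ such that $\sigma(w(T))$ is a decomposition word of shape $\nu^\vee$.
\end{theorem}

\begin{proof}
Apply $\mathcal{S}$ in the variables $X$ to the second identity of \eqref{e:staircase}. By Lemma~\ref{lem:staircase}, we get
\[
\sum_{\lambda\subseteq\delta}\PC_\lambda(X)\,\PC_{\lambda^\vee}(Y)=\sum_{\nu\subseteq\delta}\mathcal{S}(P_\nu)(X)\,P_{\nu^\vee}(Y).
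\]
Taking the coefficient of $\PC_{\lambda^\vee}(Y)$ gives \eqref{e:dual}. The rest follows from $\mathcal{S}(P_\nu)=\sum_\kappa g_{\nu,\kappa}\sC_\kappa$ and Corollary~\ref{cor:b}.
\end{proof}

For example, take $\lambda=(3)$ and $\delta=(3,2,1)$, so that $\lambda^\vee=(2,1)$. The nonzero coefficients in \eqref{e:dual} are $b_{(2,1),(2,1)}=1$ and $b_{(3,2),(2,1)}=2$, and so
\[
\PC_{(3)}=\mathcal{S}(P_{(3)})+2\,\mathcal{S}(P_{(1)})=\sC_{(3)}+\sC_{(2,1)}+\sC_{(1,1,1)}+2\sC_{(1)}.
\]

\begin{corollary}
\label{cor:final}
Let $\lambda$ be a strict partition.
\begin{enumerate}
\item For $n\ge\lambda_1$, the Laurent polynomial $\PC_\lambda(x^\pm)$ is the character of a representation of $Sp_{2n}$.
\item The function $\PC_\lambda(X\cup Y)$ is a nonnegative integer combination of the products $\sC_\kappa(X)\PC_\mu(Y)$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), take $M=\lambda_1$ in Theorem~\ref{thm:dual}. If $g_{\nu,\kappa}\ne0$, then $\ell(\kappa)\le\nu_1\le n$, so every $\sC_\kappa(x^\pm)$ that occurs is an irreducible character. For (2), recall that $P_\nu(X\cup Y)$ is a nonnegative integer combination of products $P_\alpha(X)P_\gamma(Y)$. Apply $\mathcal{S}$ in the variables $X$, expand $P_\gamma(Y)$ by Corollary~\ref{cor:b}, and use \eqref{e:dual}.
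\end{proof}

Two limits of these results should be noted. First, Theorem~\ref{thm:dual} concerns the universal functions. For $\ell(\lambda)<n<\lambda_1$, specialization can introduce signs, and we make no claim about that range. Second, Theorem~\ref{thm:main} and Corollary~\ref{cor:final}(2) are the product and coproduct statements with one symplectic $P$-function replaced by a Schur $P$-function and by a symplectic Schur function, respectively. Okada's conjecture on $\PC_\mu\PC_\lambda$ \cite[Conjecture~6.1]{Oka21} and his conjecture on the coproduct remain open. As Figure~\ref{fig:five} shows, the word of an oscillating tableau does not determine its final shape, so a rule for those coefficients will need more information than the word.

\end{document}
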